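# Exposed rays of the SONC cone: a short proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressler, Liao and Roshchina determined which extreme rays of the cone of sums of nonnegative circuit (SONC) polynomials are exposed. We give a short, self-contained proof of their theorem. Near a non-monomial extreme ray, all extreme rays differ from it only by a rescaling of the variables. Exposed rays are dense among extreme rays, so one of these is exposed, and therefore all of them are. The exposed monomial rays are handled by a single integral.

## 1. Introduction

Let $A\subset\mathbb N^n$ be finite, and let $\mathbb R[A]$ be the space of real polynomials with exponents in $A$. The exponents in $E=A\cap 2\mathbb N^n$ are *even*, and the others are *odd*.

A *circuit* is a pair $(S,\beta)$, where $S\subseteq E$ is affinely independent, $|S|\ge2$, and $\beta\in A$ lies in the relative interior of $\operatorname{conv}S$. There are then unique barycentric coordinates $\lambda_\alpha$ with
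$$\beta=\sum_{\alpha\in S}\lambda_\alpha\alpha,\qquad \sum_{\alpha\in S}\lambda_\alpha=1,$$
and they are all positive. The points of $S$ are the *vertices* of the circuit. The circuit is *even* or *odd* according to the parity of $\beta$.

A *circuit polynomial* is a polynomial $\sum_{\alpha\in S}c_\alpha x^\alpha+dx^\beta$ with all $c_\alpha>0$ and $d\in\mathbb R$. The *SONC cone* $C\subseteq\mathbb R[A]$ is the convex cone generated by the monomials $x^\alpha$, $\alpha\in E$, and the circuit polynomials that are nonnegative on $\mathbb R^n$. A ray $r\subseteq C$ is *exposed* if some linear functional vanishes on $r$ and is positive on $C\setminus r$.

**Theorem** (Dressler, Liao and Roshchina [DLR, Theorem 1.1]). *An extreme ray $r$ of $C$ is not exposed if and only if $r=\mathbb R_+x^\gamma$, where $\gamma$ is a vertex of an even circuit.*

The condition $\beta\ne\gamma$ in [DLR] is our convention $|S|\ge2$. Vertices are required to be even, as in the definition of circuit polynomials and in the proofs in [DLR].

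**Previous work.** The SONC cone was introduced by Iliman and de Wolff [IdW], extending Reznick's agiforms [Re]. Katthän, Naumann and Theobald [KNT] classified its extreme rays in terms of reduced circuits.

The only earlier proof of the Theorem that I know is the one in [DLR]. It starts from the classification in [KNT]. It partitions the exponents into layers by repeatedly removing vertices of convex hulls, and chooses a constant $\Lambda$ that controls the barycentric coordinates of all circuits. It then builds two families of functionals, with values of the form $b^{\Lambda^i}$ on layer $i$, and tests them against each type of extreme ray. The authors remark that general arguments from convex analysis might also give the existence of exposing functionals.

**What is new.** The contribution is a simpler proof of the hard direction, that all the other extreme rays are exposed.

- For non-monomial rays, no functional is constructed and nothing is estimated. We only compare the supports of two nearby polynomials.
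- For monomial rays, the exposing functional deletes the monomial and integrates over a cube.

The layers, the constant $\Lambda$ and the classification in [KNT] are not needed. The easy direction is essentially the argument of [DLR].

Besides the AM–GM inequality and basic facts on convex sets, we use one textbook result.

**Straszewicz's theorem** ([St]; [Ro, Theorem 18.6]). *Every extreme point of a compact convex set $B\subset\mathbb R^N$ is a limit of exposed points of $B$.*

Here a point is exposed if it is the unique minimizer on $B$ of a linear functional. Appendix A recalls the short classical proof. Appendix B, which the Theorem does not need, gives explicit exposing functionals for the non-monomial rays.

## 2. Rescalings and atoms

A *rescaling* is a map
$$g(x)\mapsto t\,g(z_1x_1,\dots,z_nx_n),\qquad t>0,\quad z_i\in\mathbb R\setminus\{0\}.$$
It multiplies the coefficient of $x^\alpha$ by $u_\alpha=tz^\alpha$, which is positive for even $\alpha$. Rescalings form a group of linear maps that preserve $C$, so they send exposed rays to exposed rays.

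On the vertices of a circuit, the factors $u_\alpha>0$ can be prescribed arbitrarily. Indeed, for positive $z$ the map $\alpha\mapsto\log u_\alpha$ is an arbitrary affine function, and the vertices are affinely independent.

For each circuit, the polynomial
$$p_{S,\beta}=\sum_{\alpha\in S}\lambda_\alpha x^\alpha-x^\beta$$
is nonnegative by the weighted AM–GM inequality. Its rescalings have the form
$$\sum_{\alpha\in S}\lambda_\alpha u_\alpha x^\alpha-\varepsilon\Big(\prod_{\alpha\in S}u_\alpha^{\lambda_\alpha}\Big)x^\beta, \tag{1}$$
where $\varepsilon=\operatorname{sign}(z^\beta)$. In particular, $\varepsilon=1$ if $\beta$ is even.

An *atom* is a rescaling of some $p_{S,\beta}$ or of some $x^\alpha$ with $\alpha\in E$. All atoms lie in $C$. Put
$$I(g)=\int_{[-1,1]^n}g(x)\,dx,\qquad B=\{g\in C: I(g)=1\}.$$
On $C$, the functional $I$ agrees with the norm $\int_{[-1,1]^n}|g|$. Hence $B$ is bounded and meets each ray of $C$ exactly once. The extreme points of $B$ correspond to the extreme rays of $C$. An exposed point of $B$ spans an exposed ray: if it is the unique minimizer of $h$, with value $m$, then $h-mI$ exposes the ray.

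The following facts are known (see [IdW] and [FdW] for (a), and [KNT] for the closedness of $C$). We include their proofs.

**Lemma.**

(a) *Every element of $C$ is a sum of atoms. In particular, a polynomial that spans an extreme ray is an atom.*

(b) *The set $B$ is compact.*

*Proof.* (a) It suffices to treat a nonnegative circuit polynomial $g$. After rescaling, $g=\sum_{\alpha\in S}\lambda_\alpha x^\alpha+dx^\beta$, and $g(1,\dots,1)\ge0$ gives $d\ge-1$. If $\beta$ is even, write $g=p_{S,\beta}+(d+1)x^\beta$. If some $\beta_i$ is odd, the rescaling $x_i\mapsto-x_i$ replaces $d$ by $-d$. Then $|d|\le1$, and $g$ is a convex combination of $p_{S,\beta}$ and its image under this rescaling.

(b) Consider a limit of polynomials (1) on a fixed circuit. If no $u_\alpha$ tends to $0$, the limit is a nonnegative circuit polynomial. Otherwise the last term of (1) tends to $0$, and the limit is a nonnegative combination of even monomials. As there are finitely many circuits and monomials, every limit of atoms lies in $C$. So the set $G$ of atoms in $B$ has compact closure $\overline G\subseteq B$. By (a), $B=\operatorname{conv}\overline G$, which is compact. ∎

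## 3. Proof of the Theorem

By part (a) of the Lemma, every extreme ray $r$ falls under one of three cases.

**Case 1: $r$ is not spanned by a monomial. Then $r$ is exposed.**

Let $f\in B$ span $r$. It is a rescaling of some $p_{S,\beta}$, so its support is $S\cup\{\beta\}$. By Straszewicz's theorem, $B$ has an exposed point $g$ so close to $f$ that the support of $g$ contains $S\cup\{\beta\}$. Exposed points are extreme, so $g$ is also an atom. It is not a monomial, so it is a rescaling of some $p_{S',\beta'}$, with
$$S\cup\{\beta\}\subseteq S'\cup\{\beta'\}.$$

The point $\beta$ is a convex combination of other points of the simplex $\operatorname{conv}S'$, so it is not a vertex of that simplex. Hence $\beta=\beta'$ and $S\subseteq S'$. The barycentric coordinates of $\beta$ with respect to $S'$ are unique and positive, so $S=S'$.

Thus $f$ and $g$ are rescalings of the same polynomial. Since $g$ spans an exposed ray, so does $f$.

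**Case 2: $r=\mathbb R_+x^\gamma$, and $\gamma\in E$ is not a vertex of an even circuit. Then $r$ is exposed.**

Write $g_\gamma$ for the coefficient of $x^\gamma$ in $g$, and put
$$\ell(g)=I(g-g_\gamma x^\gamma).$$
This functional vanishes on $x^\gamma$ and on the odd monomials, and it is positive on all other monomials. It is therefore positive on the atoms of odd circuits, since $|S|\ge2$.

If $g$ is an atom of an even circuit, then $\gamma$ is not a vertex, so $g_\gamma\le0$ and $\ell(g)\ge I(g)>0$. Thus $\ell$ is positive on every atom outside $r$. By part (a) of the Lemma, it exposes $r$.

**Case 3: $r=\mathbb R_+x^\gamma$, and $\gamma$ is a vertex of an even circuit $(S,\beta)$. Then $r$ is not exposed.**

Let $\ell$ be nonnegative on $C$, with $\ell(x^\gamma)=0$. Apply it to (1) with $u_\gamma=s>0$ and $u_\alpha=1$ at the other vertices. This gives
$$s^{\lambda_\gamma}\,\ell(x^\beta)\le\sum_{\alpha\in S\setminus\{\gamma\}}\lambda_\alpha\,\ell(x^\alpha).$$
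Letting $s\to\infty$ yields $\ell(x^\beta)\le0$. Since $x^\beta\in C\setminus r$, the functional $\ell$ does not expose $r$. ∎

## Appendix A. The classical proof of Straszewicz's theorem

Translate $B$ so that the given extreme point is $0$. Fix $\delta>0$ and let $D=\{y\in B:|y|\ge\delta\}$. Since $0$ is extreme, it is not in the compact set $\operatorname{conv}D$. So some vector $v$ satisfies $\langle v,y\rangle\ge1$ for all $y\in D$. After multiplying $v$ by a large constant, every $y\in D$ satisfies $2\langle v,y\rangle>|y|^2$, that is, $|y-v|<|v|$.

Let $g$ be a point of $B$ farthest from $v$. Then $|g-v|\ge|v|$, so $g\notin D$ and $|g|<\delta$. For $y\in B\setminus\{g\}$, expanding $|y-v|^2\le|g-v|^2$ gives
$$2\langle v-g,\,y-g\rangle\ge|y-g|^2>0.$$
Hence $g$ is exposed. ∎

## Appendix B. Explicit functionals

The proof in [DLR] also produces explicit exposing functionals. Case 2 does so for monomials, and the formula below does so for the remaining rays. It is motivated by the description of the dual cone by logarithmic convexity inequalities in [KNT].

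After rescaling, a non-monomial extreme ray is spanned by some $p_{S,\beta}$. In this appendix only, we use the fact that its circuit is then *reduced*, meaning that $E\cap\operatorname{conv}S\subseteq S\cup\{\beta\}$ [KNT, Corollary 4.6].

Take a sphere through the points of $S$, with centre $q$ and radius $\rho$. Choose $M>0$ such that $M\operatorname{dist}(\alpha,\operatorname{conv}S)>\rho^2$ for all $\alpha\in E\setminus\operatorname{conv}S$, and put
$$\psi(y)=|y-q|^2-\rho^2+M\operatorname{dist}(y,\operatorname{conv}S).$$
Set $w_\beta=0$, and $w_\alpha=\psi(\alpha)$ for $\alpha\in A\setminus\{\beta\}$.

**Proposition.** *If $(S,\beta)$ is reduced, the functional defined by $\ell(x^\alpha)=e^{w_\alpha}$ exposes $\mathbb R_+p_{S,\beta}$.*

*Proof.* The function $\psi$ is strictly convex and vanishes on $S$. Hence $\psi(\beta)<0$, and $w\ge\psi$ on $A$. Also, $w$ vanishes on $S\cup\{\beta\}$ and is positive on the rest of $E$.

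Every other circuit $(S',\beta')$, with barycentric coordinates $\lambda'$, satisfies
$$\sum_{\alpha\in S'}\lambda'_\alpha w_\alpha>w_{\beta'}.$$
For $\beta'\ne\beta$ this follows from strict convexity. For $\beta'=\beta$ it holds because $S'$ contains a point outside $S\cup\{\beta\}$. By AM–GM, an atom $g$ of the form (1) on $(S',\beta')$ therefore satisfies
$$\ell(g)\ge\Big(\prod_{\alpha\in S'}u_\alpha^{\lambda'_\alpha}\Big)\Big(e^{\sum_{\alpha\in S'}\lambda'_\alpha w_\alpha}-e^{w_{\beta'}}\Big)>0.$$

An atom $g$ on $(S,\beta)$ itself has $\ell(g)=\sum\lambda_\alpha u_\alpha-\varepsilon\prod u_\alpha^{\lambda_\alpha}\ge0$. Equality holds exactly when $\varepsilon=1$ and all the $u_\alpha$ are equal, that is, when $g\in\mathbb R_+p_{S,\beta}$. Finally, $\ell$ is positive on the monomial atoms. Part (a) of the Lemma completes the proof. ∎
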